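\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bl}{{\circ}}
\newcommand{\Ci}{C^{\mathrm{in}}}
\newcommand{\Co}{C^{\mathrm{out}}}
\newcommand{\Xin}{X^{\mathrm{in}}}
\newcommand{\Xo}{X^{\mathrm{out}}}

\title{Star transposition Gray codes for all multisets without a majority symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A star transposition exchanges the first entry of a string with a different symbol elsewhere in the string.
We prove that the permutations of a multiset can be listed cyclically by star transpositions if and only if no symbol fills more than half of the positions.
The case of equal frequencies was conjectured by Shen and Williams.
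More strongly, when one symbol fills exactly half of the positions, we prove the laceability conjecture of Gregor, Merino and M\"utze.
When every symbol fills less than half and some symbol is repeated, we show that the flip graph is Hamilton-connected.
This removes both the hypothesis and the undecided family from their main theorem.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Gray code} lists a class of combinatorial objects so that consecutive objects differ by a small change; see the survey~\cite{survey}.
Here the objects are the rearrangements of a string, and the change is a \emph{star transposition}, which exchanges the first entry with an entry holding a different symbol.

\subsection{Multiset permutations}

Let $\ba=(a_1,\ldots,a_k)$ with $k\geq 2$ and $a_1\geq\cdots\geq a_k\geq 1$.
The vertices of the graph $G(\ba)$ are the strings with $a_i$ copies of each symbol~$i$, and its edges are the star transpositions.
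We write $\alpha^k$ for $(\alpha,\ldots,\alpha)$, and we count the single edge $G(1,1)$ as a cycle.

Two cases are classical.
The graph $G(1^k)$ of ordinary permutations is bipartite and has a Hamilton cycle~\cite{KL,Sl,Tch}.
The graph $G(\alpha,\alpha)$ has a Hamilton cycle by the middle levels theorem~\cite{M16,GMN,book}.
Shen and Williams proposed a common generalization.

\begin{conjecture}[\cite{SW}]\label{conj:SW}
The graph $G(\alpha^k)$ has a Hamilton cycle for all $\alpha\geq 1$ and $k\geq 2$.
\end{conjecture}

Gregor, Merino and M\"utze~\cite{GMM} studied arbitrary frequencies by means of the parameter
\[
\Delta(\ba):=a_2+\cdots+a_k-a_1 .
\]
A graph is \emph{Hamilton-connected} if any two distinct vertices are the ends of a Hamilton path.
The graph $G(\ba)$ is \emph{Hamilton-1-laceable} if this holds for any two vertices exactly one of which has first symbol~1.

\begin{conjecture}[\cite{GMM}]\label{conj:0}
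If $\Delta(\ba)=0$ and $\ba\neq(2,2)$, then $G(\ba)$ is Hamilton-1-laceable.
\end{conjecture}

We use the following results of theirs. Part~(iii) was obtained with computer help.

\begin{theorem}[\cite{GMM}]\label{thm:known}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item If $\Delta(\ba)<0$, then $G(\ba)$ has no Hamilton cycle.
\item Assume Conjecture~\ref{conj:0}. If $\Delta(\ba)>0$, $a_1\geq 2$, and $\ba$ is not of the form $(\alpha,\alpha,1)$, then $G(\ba)$ is Hamilton-connected.
\item Conjecture~\ref{conj:0} holds for $a_1\leq 4$. If $\Delta(\ba)>0$ and $2\leq a_1\leq 4$, then $G(\ba)$ is Hamilton-connected.
\end{enumerate}
\end{theorem}

They also proved Conjecture~\ref{conj:0} for $k=2$ and found a Hamilton cycle in $G(\alpha,\alpha-1,1)$.
To our knowledge, no case of Conjecture~\ref{conj:SW} with $\alpha\geq 5$ and $k\geq 3$ has been settled.

\subsection{Our results}

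We prove both conjectures.

\begin{theorem}\label{thm:0}
If $\Delta(\ba)=0$ and $\ba\neq(2,2)$, then $G(\ba)$ is Hamilton-1-laceable.
\end{theorem}

The next theorem is unconditional. It includes the graphs $G(\alpha,\alpha,1)$, whose Hamilton-connectedness was a separate conjecture in~\cite{GMM}.

\begin{theorem}\label{thm:P}
If $\Delta(\ba)>0$ and $a_1\geq 2$, then $G(\ba)$ is Hamilton-connected.
\end{theorem}

The exceptions are necessary, as $G(2,2)$ is a 6-cycle and $G(1^k)$ is bipartite.
These graphs still have Hamilton cycles.
In all other cases with $\Delta(\ba)\geq 0$, the theorems give a Hamilton path with adjacent ends.
Together with Theorem~\ref{thm:known}~(i), this yields the following characterization, which contains Conjecture~\ref{conj:SW}.

\begin{corollary}
The graph $G(\ba)$ has a Hamilton cycle if and only if $\Delta(\ba)\geq 0$.
\end{corollary}

The cases $a_1\leq 4$ are taken from Theorem~\ref{thm:known}~(iii). Our own arguments treat $a_1\geq 5$ and can be checked by hand.

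\subsection{Proof ideas}

If $\Delta(\ba)=0$, then a spanning subgraph of $G(\ba)$ is a covering graph of the middle levels graph.
A Hamilton cycle~$H$ of the middle levels graph therefore lifts to a cycle factor of~$G(\ba)$.
We construct $H$ so that it contains two structures, both depending only on~$a_1$.

The first is a \emph{router}, a subpath whose lifts can be rewired so as to merge all cycles passing through them.
The merging principle is that of the Hamilton routers of Bowtell, Montgomery, M\"uyesser and Pokrovskiy~\cite{BMMP}, and our switches lift to their comparators; see~\cite{Muy} for the history of this method.
Our task is to realize it in the present graphs.
As observed in~\cite{GMM}, the usual gluing 6-cycles lift to 12-cycles that meet up to six cycles of the factor.
We route $H$ so that such a 12-cycle meets only two lifted paths.

The second is a \emph{track}, which supplies an alternating path between any prescribed end vertices.
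Alternating paths were used in~\cite{GMM} for $k=2$.
Here they must also realize arbitrary permutations of the symbols, and they must not split off a cycle that misses the router.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} describes the covering and the known cycle factor.
Section~\ref{sec:0} derives Theorem~\ref{thm:0} from the existence of~$H$, which is constructed in Section~\ref{sec:H}.
Theorem~\ref{thm:P} is proved in Section~\ref{sec:P}, and Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:H} we assume $\Delta(\ba)=0$, and we put $n:=a_1\geq 5$ and $N:=2n-1$.

\subsection{Tokens and lifts}

We regard the symbol~1 as a blank~$\bl$.
The other $n$ entries are \emph{tokens}, coloured by their symbols.
The first entry of the string is the \emph{hand}, and the remaining positions are indexed by~$\mathbb{Z}_N$.
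The \emph{support} of a vertex is the set of positions in~$\mathbb{Z}_N$ that hold a token.
A vertex is \emph{upper} if its support has size~$n$, and \emph{lower} if it has size~$n-1$.

Let $\Gamma$ be the spanning subgraph of $G(\ba)$ whose edges exchange a token with a blank, that is, pick up a token or put it down.
Let $M$ be the middle levels graph, the inclusion graph on the $(n-1)$-subsets and $n$-subsets of~$\mathbb{Z}_N$.
A vertex of~$\Gamma$ lies \emph{over} its support.
Given a walk in~$M$, we name the $n$ tokens at its first vertex and carry them along, picking up or putting down a token in each step.
The lifts of the walk to~$\Gamma$ correspond to the colourings of the named tokens with multiplicities $a_2,\ldots,a_k$.

\subsection{The cycle factor}

We write $r(A)$ for the ordered rooted tree with root~$r$ and sequence of subtrees~$A$.
For $A=t_1(A_1),\ldots,t_j(A_j)$ define the word
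\[
\omega(A):=t_1\,\omega(A_1)\,\bl\cdots t_j\,\omega(A_j)\,\bl .
\]
Let $T=r(A)$ be a tree on the $n$ tokens and let $s\in\mathbb{Z}_N$.
The placement $U(T,s)$ has $r$ at position~$s$, followed cyclically by~$\omega(A)$.
The placement $L(T,s)$ arises from it by picking up~$r$.
We use the same notation for their supports.
Tree rotation is the map $\rho\colon r(t(A),B)\mapsto t(A,r(B))$.
The walk
\begin{equation}\label{eq:factor}
U(T,s),\ L(T,s),\ U(\rho T,s+1),\ L(\rho T,s+1),\ \ldots
\end{equation}
carries the tokens as the notation indicates. We call its direction \emph{forward}.

\begin{lemma}[\cite{MMM,book}]\label{lem:factor}
Every vertex of~$M$ equals $U(T,s)$ or $L(T,s)$ for a unique~$s$ and a unique unlabelled ordered rooted tree~$T$.
The walks~\eqref{eq:factor} form a cycle factor of~$M$, with one cycle for each plane tree on $n$ vertices.
\end{lemma}

The labelled version of this factor appears in~\cite{GMM}.
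A \emph{round} consists of $2n-2$ rotations. It restores the named rooted tree and decreases $s$ by one.
Thus the cycle of a plane tree without rotational symmetry consists of $N$ rounds.
If the rotation group has order two, the cycle consists of $N$ half-rounds.

\subsection{Slides}

We join cycles by a variant of the gluing 6-cycles of~\cite{GMN}.
Let $a$ be a leaf and
\[
T=b(a,p(A),B),\qquad T'=a(p(A,b(B))).
\]
Let $z_0,\ldots,z_6$ be consecutive vertices of the factor starting at $U(T,s)$, and let $y_0,y_1$ be consecutive vertices starting at $L(T',s+2)$.
These placements differ only at $s,s+1,s+2$ and at the position following~$\omega(A)$, where they read
\begin{gather*}
z_0,\ldots,z_6=ba\bl\bl,\ \bl a\bl\bl,\ \bl ab\bl,\ \bl\bl b\bl,\ a\bl b\bl,\ a\bl\bl\bl,\ a\bl\bl b,\\
y_0,y_1=\bl\bl\bl b,\ \bl a\bl b .
\end{gather*}
The \emph{slide} at $(T,s)$ replaces the edges $z_0z_1,z_5z_6,y_0y_1$ by $z_0z_5,z_1y_1,y_0z_6$.
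If the path $z_0\cdots z_6$ and the edge $y_0y_1$ lie on different cycles, the slide joins these cycles.
The new path $z_0z_5z_4z_3z_2z_1y_1$ leads from $T$ to $T'$ with the names $a$ and~$b$ exchanged.
The new edge $y_0z_6$ leads from $T'$ to $T$ with no exchange.

We call $y_0y_1$ a \emph{leaf edge} of~$a$. Leaf edges are the forward edges from lower vertices whose root is a leaf.
Each belongs to exactly one slide, and $z_0z_1$ and $z_5z_6$ are not leaf edges.
In the plane tree, passing from $T$ to $T'$ moves~$a$ to the next corner of the remaining tree.
By repetition, any leaf can be moved to any corner.
Hence from every plane tree, a sequence of steps $T\to T'$ leads to the star.

\section{Proof of Theorem~\ref{thm:0}}\label{sec:0}

\subsection{Switches and routers}

A path~$S$ in~$M$ is a \emph{switch} for a pair of tokens $\{p,q\}$ if there is a path~$S'$ with the same vertex set, first vertex and last vertex such that the following holds.
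When the tokens are carried along $S'$ instead of~$S$, the placement at each vertex is the same up to exchanging $p$ and~$q$, and at the last vertex they are exchanged.
The reverse of a switch is again a switch.

A path~$R$ is a \emph{router} if it contains disjoint switches whose pairs form a connected graph on all $n$ tokens. Here the names are carried along~$R$.

\begin{lemma}\label{lem:router}
Let $R$ be a router, and let $F$ be a cycle factor of a multigraph obtained by adding edges to~$\Gamma$.
Suppose that $F$ contains all lifts of~$R$ and that every cycle of~$F$ contains at least one.
Then there is a Hamilton cycle that contains all edges of~$F$ outside the lifts of~$R$.
\end{lemma}

\begin{proof}
Consider a switch~$S$ for $\{p,q\}$ and two distinct colourings that differ by exchanging the colours of $p$ and~$q$.
The two corresponding lifts of~$S'$ cover the same vertices as those of~$S$, but connect their ends crosswise.
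If the two lifts of~$S$ lie on different cycles, replacing them by the lifts of~$S'$ merges these cycles.

Do this successively for all switches and all such pairs of colourings.
Afterwards, two lifts of~$R$ have their vertices on the same cycle whenever their colourings differ by the transposition of one of the switches.
These transpositions generate the symmetric group, which is transitive on the colourings. So one cycle remains.
\end{proof}

\subsection{Tracks}

Let $H$ be a Hamilton cycle of~$M$ containing a router~$R$, and read the path $H-V(R)$ from left to right.
Choose pairwise disjoint edges of this path, called \emph{sites}, and let $e^*$ be the first or the last site.
Choose also some edges of $M$ outside~$H$, called \emph{links}, each joining ends of two sites.
Direct the sites from lower to upper and the links from upper to lower.
The resulting digraph is a \emph{track} if the following conditions hold.
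\begin{enumerate}[label=(T\arabic*),leftmargin=11mm]
\item Every link with an end in~$e^*$ joins two left ends or two right ends. Every other link joins the left end of a site to the right end of a later site.
\item The digraph is strongly connected. The permutations of the tokens induced by its directed closed walks at one vertex generate the symmetric group.
\item There are sites $u_0l_0,\ldots,u_nl_n$ different from~$e^*$, in this order and with their upper ends~$u_j$ on the left, such that $|u_0\triangle l_j|=2j-1$ for $1\leq j\leq n$. The left neighbour of~$u_0$ lies neither in~$R$ nor in a site.
\end{enumerate}

The following lemma is proved in Section~\ref{sec:H}.

\begin{lemma}\label{lem:H}
For every $n\geq 5$, the graph~$M$ has a Hamilton cycle with a router and a track.
\end{lemma}

Part~(ii) of the next lemma is needed only for the graphs $G(\alpha,\alpha,1)$.

\begin{lemma}\label{lem:lace}
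Let $n\geq 5$, let $x$ be a lower vertex of~$\Gamma$, and let $Y$ be an $n$-subset of~$\mathbb{Z}_N$.
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item For every vertex~$y$ over~$Y$, the graph~$\Gamma$ has a Hamilton path from $x$ to~$y$.
\item There is $j\in Y$ with the following property. If $y\neq y'$ lie over~$Y$, and $w$ arises from~$y'$ by picking up the token at~$j$, then $w\neq x$, and $\Gamma+\{yy',wx\}$ has a Hamilton cycle through both added edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Permutations of the positions are automorphisms of~$\Gamma$.
They act transitively on the pairs of a lower and an upper support at any given distance $1,3,\ldots,2n-1$.
By Lemma~\ref{lem:H} and~(T3), we may thus assume that $Y=u_0$ and that $x$ lies over one of $l_1,\ldots,l_n$.
Define $j$ so that $u_0\setminus\{j\}$ is the left neighbour of~$u_0$. Then $w\neq x$.

By~(T2), the lift of the track is strongly connected, so it contains a directed path~$P$ from $x$ to~$y$.
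This path alternates between lifted sites and lifted links, and it begins and ends with a lifted site.
In the symmetric difference of $P$ and the lift of~$H$, the vertices $x,y$ have degree one and all others have degree two.
For~(i), add a new edge~$yx$.
For~(ii), delete $wy'$ and add $yy'$ and~$wx$.
In both cases we obtain a cycle factor~$F$ containing all lifts of~$R$.
By Lemma~\ref{lem:router}, it suffices to show that every cycle of~$F$ meets a lift of~$R$.

Suppose that a cycle~$K$ does not.
We assume that $e^*$ is the last site. The other case follows by exchanging left and right below.
Every vertex over the right end of~$e^*$ is joined to a lift of~$R$ by lifted edges of~$H$ that are still in~$F$.
Hence $K$ contains no such vertex.

In the lift of~$H$, each vertex has a left and a right half-edge.
At each end of a new edge of~$F$, let it take over the half-edge that was deleted there.
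By~(T1), a lifted link in~$K$ with an end over~$e^*$ joins two right half-edges.
By~(T1) and~(T3), every other edge of~$K$ joins the right half-edge of a vertex~$v$ to the left half-edge of a vertex~$v'$.
Moreover, the support of~$v'$ lies strictly to the right of that of~$v$, except for the edge~$yy'$, where the supports agree.

Since $K$ has equally many left and right half-edges, none of its edges joins two right half-edges.
So $K$ can be traversed without ever moving left, and moving right in all but at most one step.
This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:0}]
The upper vertices are exactly those with first symbol~1.
Apply Lemma~\ref{lem:lace}~(i) if $a_1\geq 5$, and Theorem~\ref{thm:known}~(iii) otherwise.
\end{proof}

\section{Proof of Lemma~\ref{lem:H}}\label{sec:H}

For $n\geq 6$ we modify the factor of Lemma~\ref{lem:factor}.
We first explain how to create switches, then build the track, and then the router.
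For $n=5$ we give an explicit cycle.

\subsection{Windows}

Consider trees $C=w(u,v,B)$ and $X=w(v(u),B)$, where $u,v,w$ are tokens.
Take the ten vertices of the factor starting at $U(C,s)$ and the ten starting at $U(X,s)$.
These twenty vertices form a \emph{window}.
They agree outside the positions $s,\ldots,s+4$, which we renumber $1,\ldots,5$.
The ends of the two paths have supports $124$, $13$, $123$ and $12$, with placements
\begin{align*}
\Ci(uvw)&:=wu\bl v\bl, & \Co(uvw)&:=u\bl v\bl\bl,\\
\Xin(uvw)&:=wvu\bl\bl, & \Xo(uvw)&:=vu\bl\bl\bl .
\end{align*}
Table~\ref{tab} lists six ways, called \emph{states}, of covering a window by two paths with these four ends.
The factor uses state~0.
The last column is obtained by following the tokens. For example, the first path of state~V reads $wu\bl v\bl,\ w\bl\bl v\bl,\ w\bl uv\bl,\ w\bl u\bl\bl$.

\begin{table}[ht]
\caption{States of a window.}\label{tab}
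\footnotesize
\begin{tabular}{c|l|l}
State & Paths & Tokens\\ \hline
0 & 124,24,234,34,134,14,145,15,135,13 & $\Ci(uvw)\to\Co(uvw)$\\
  & 123,23,235,35,345,45,245,25,125,12 & $\Xin(uvw)\to\Xo(uvw)$\\ \hline
I & 124,14,134,34,234,24,245,25,125,12 & $\Ci(uvw)\to\Xo(wvu)$\\
  & 123,23,235,35,345,45,145,15,135,13 & $\Xin(uvw)\to\Co(uvw)$\\ \hline
II & 124,24,234,34,134,14,145,15,125,12 & $\Ci(uvw)\to\Xo(vuw)$\\
  & 123,23,235,25,245,45,345,35,135,13 & $\Xin(uvw)\to\Co(uvw)$\\ \hline
III & 124,14,134,34,234,24,245,25,235,23,123 & $\Ci(uvw)\to\Xin(vwu)$\\
  & 13,135,35,345,45,145,15,125,12 & $\Co(uvw)\to\Xo(uvw)$\\ \hline
IV & 124,24,245,25,235,35,345,45,145,14,134,34,234,23,123 & $\Ci(uvw)\to\Xin(wvu)$\\
  & 13,135,15,125,12 & $\Co(uvw)\to\Xo(vuw)$\\ \hline
V & 124,14,134,13 & $\Ci(uvw)\to\Co(wuv)$\\
  & 123,23,235,35,135,15,145,45,345,34,234,24,245,25,125,12 & not needed
\end{tabular}
\end{table}

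States I and~II are slides.
At every vertex, the placement in state~I agrees with that in state~0 up to exchanging $u$ and~$w$.
The same holds for state~II with $u$ and~$v$.
If the two paths of state~0 lie on different cycles, then each of the states I--IV joins these cycles.
State~V connects the same pairs of ends as state~0.

\begin{lemma}\label{lem:switch}
Let $W$ and~$W'$ be the windows of $C$ and~$X$ at $s$ and~$s-1$.
Suppose that the two paths of the factor leading forward from $W$ to~$W'$ are unchanged.
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item Let $W$ be in state~III or~IV, and $W'$ in state~0. The path from $\Co(uvw)$ in~$W'$ back to~$W$ and on to $\Xo$ in~$W'$ is a switch for $\{u,v\}$. In state~III it is also a switch for $\{u,w\}$.
\item Let $W$ be in state~0, and $W'$ in state~IV. The path from $\Ci(uvw)$ in~$W$ to~$W'$ and back to $\Xin$ in~$W$ is a switch for $\{u,w\}$.
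\end{enumerate}
\end{lemma}

\begin{proof}
Call the path~$S$.
Change the window in state~0 to state~II for the pair $\{u,v\}$, or to state~I for the pair $\{u,w\}$.
This gives a path~$S'$ with the same vertices and ends, which traverses the part outside that window in the opposite direction.
In each case, every path of Table~\ref{tab} that is used changes the names by at most the exchange of the pair.
So the placements along $S$ and~$S'$ agree up to this exchange.
The table gives the following final placements:
\[
\begin{array}{l|l|l}
 & S & S'\\ \hline
\text{(i), III, }\{u,v\} & \Xo(uvw) & \Xo(vuw)\\
\text{(i), III, }\{u,w\} & \Xo(uvw) & \Xo(wvu)\\
\text{(i), IV, }\{u,v\} & \Xo(vuw) & \Xo(uvw)\\
\text{(ii), }\{u,w\} & \Xin(wvu) & \Xin(uvw)
\end{array}
\]
In every row the pair is exchanged.
\end{proof}

\subsection{The track for $n\geq 6$}\label{sec:track}

Put $r:=n-3$. The \emph{broom} is the tree $c(m(e),\ell_1,\ldots,\ell_r)$. It has no rotational symmetry.
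Let \emph{round~$i$} of its cycle, $i\in\mathbb{Z}_N$, start at the upper vertex of this rooted tree with $s=-i$.
The first ten vertices of round~$i$ are the $X$-path of a window shared with the star, the \emph{leg window~$i$}.
For $1\leq j<r$, the visit to the leaves $\ell_j,\ell_{j+1}$ in round~$i$ is the $C$-path of the \emph{cherry window $(i,j)$}.
That window is shared with the tree~$X_j$ obtained by replacing $\ell_j,\ell_{j+1}$ with $\ell_{j+1}(\ell_j)$.

The cycle of the star consists of the vertices $U_t,L_t,U'_t,L'_t$, $t\in\mathbb{Z}_N$, in this order, where
\[
L_t=\{1,3,\ldots,2n-3\}+2t,\qquad U_t=L_t\cup\{2t\}.
\]
Put leg window~0 in state~II.
Let $f,f'$ be the vertices $123,23$ of leg window~$-2$, and let $g,g'$ be the vertices $245,45$ of leg window~0.
The joined cycle contains the path
\[
Q:=f,f',\ldots,g,g',\ldots,U_2,L_2,U'_2,L'_2,U_3,L_3,\ldots,U_N,L_N,U'_0,L'_0,U_1,L_1,U'_1 .
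\]
As sites we take $ff'$, $gg'$, $U_3L_3,\ldots,U_NL_N$ and $e^*:=L_1U'_1$.
As links we take the remaining edges of the two directed cycles
\begin{align*}
K_1&:=(L_1,U'_1,g',g,L_N,U_N),\\
K_2&:=(L_1,U'_1,f',f,L_3,U_3,L_4,U_4,\ldots,L_N,U_N).
\end{align*}
Condition~(T1) can be read off from~$Q$.
We have $|U_t\triangle L_{t+j}|=2j-1$ for $1\leq j\leq n$, and $n+3\leq N$.
So the sites $U_3L_3,\ldots,U_{n+3}L_{n+3}$ satisfy~(T3).

For~(T2), record a placement over~$L_t$ by listing the token in the hand and then the tokens at $2t+1,2t+3,\ldots$.
Start at~$L_1$ with $(y_0,\ldots,y_{n-1})$.
The cycle~$K_1$ changes the positions $4,0,1,4,0,1$, and so exchanges $y_0$ and~$y_{n-1}$.
The cycle~$K_2$ first changes the positions $4,5,2,3$ and reaches~$L_3$ with $(y_1,y_3,y_4,\ldots,y_{n-1},y_2,y_0)$.
Each of the following $2n-3$ passages $L_t,U_t,L_{t+1}$ shifts this list cyclically to the left.
We therefore return to~$L_1$ with
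\[
(y_{n-1},y_2,y_0,y_1,y_3,\ldots,y_{n-2}).
\]
Thus $K_2$ induces the $n$-cycle $(0\ 2\ 1\ 3\ 4\ \cdots\ n-1)$, and $K_1$ transposes two of its consecutive elements.
These permutations generate the symmetric group.

It remains to find a Hamilton cycle containing~$Q$ and a router disjoint from~$Q$.
We use the trees
\[
D:=m(\ell_r,e,c(\ell_1,\ldots,\ell_{r-1})),\qquad E:=m(e(\ell_r),c(\ell_1,\ldots,\ell_{r-1})).
\]
Let $W_i$ be their common window at $s=-i-1$.
Let $\sigma_i$ be the slide of the broom at $T=c(\ell_r,m(e),\ell_1,\ldots,\ell_{r-1})$ and $s=-i-2$.
Its vertex~$z_6$ is the third vertex of round~$i$, and its leaf edge is the edge from $34$ to $134$ in~$W_i$.

\subsection{The router for $n\geq 7$}

Now $D$ and~$E$ have no rotational symmetry. They differ from each other, from the star, from the broom and from all~$X_j$.

\medskip\noindent\textbf{Step 1: Creating $n-1$ switches.}
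Put $W_0,W_2,\ldots,W_{2n-4}$ in state~III.
The windows occur in the same cyclic order on the cycles of $D$ and~$E$.
So these two cycles become $n-1$ cycles $Z_0,Z_2,\ldots,Z_{2n-4}$, where $Z_i$ contains the first path of~$W_i$.
By Lemma~\ref{lem:switch}~(i), each~$Z_i$ contains a switch~$S_i$.
Its ends lie in~$W_{i-1}$ for $i\geq 2$. For $i=0$ they lie in~$W_{-2}$, since $2n-4\equiv-3$.

\medskip\noindent\textbf{Step 2: Attaching the switches to the broom.}
For $i=2,4,\ldots,2n-4$, attach~$Z_i$ by the slide~$\sigma_i$, whose leaf edge is present in state~III.
Attach~$Z_0$ by the slide of the leaf~$e$ of~$D$ that starts at the vertex $134$ of~$W_{-1}$.
This slide has $s=2$, and its leaf edge is that of the leaf in place~$\ell_1$ in round~1 of the broom.

Following the broom forward from~$Q$, we now visit $Z_0,Z_2,\ldots,Z_{2n-4}$ in this order and then return to~$Q$.
Let $R$ be the subpath from the beginning of~$S_0$ to the end of~$S_{2n-4}$.
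Inside~$Z_0$, before reaching~$S_0$, we run forward along~$D$ from $W_{-1}$ to~$W_0$ and then backward along~$E$ to~$W_{-2}$.
Hence in both $D$ and~$E$, every leaf adjacent to~$c$ has a leaf edge outside $Q\cup R$.

\medskip\noindent\textbf{Step 3: Attaching all other cycles.}
Each remaining cycle is attached by one slide in which its tree plays the role of~$T$.
First attach each distinct plane tree among the~$X_j$ by sliding a leaf at distance two from~$c$.
Then $T'$ is the broom, and we choose~$s$ so that the leaf edge lies in round~0. This edge is outside $Q\cup R$.

As long as an unattached tree remains, there is a step $T\to T'$ with $T$ unattached and $T'$ attached, because such steps lead from every tree to the star.
The tree~$T'$ is neither the star nor the broom, as otherwise $T$ would be the star, the broom, $D$ or some~$X_j$.
If $T'$ is $D$, $E$ or some~$X_j$, then the sliding leaf is adjacent to~$c$ in~$T'$, as otherwise $T$ would be the broom, $D$ or~$E$.
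So in all cases we can choose~$s$ so that the leaf edge lies outside $Q\cup R$.
No earlier slide has deleted this edge, since it determines~$T$.
Attach~$T$ and repeat.
We obtain a Hamilton cycle containing $Q$ and~$R$.

\medskip\noindent\textbf{Step 4: Making the pairs form a tree.}
Let $i\geq 2$, and suppose that $R$ arrives at~$\sigma_i$ with the broom named $c(m(e),\ell_1,\ldots,\ell_r)$.
The slide exchanges $\ell_r$ and~$c$, so $R$ continues in~$W_i$ through
\[
c\bl me\bl,\qquad c\bl\bl e\bl,\qquad cm\bl e\bl=\Ci(mec).
\]
It then runs backward to $\Co(mec)$ in~$W_{i-1}$.
By Lemma~\ref{lem:switch}~(i), $S_i$ is a switch both for $\{m,e\}$ and for $\{m,c\}$.

For $i\geq 4$ we can change which token arrives in place~$c$.
State~V in a cherry window $(\cdot,j)$ moves the tokens through the places $\ell_j\to\ell_{j+1}\to c\to\ell_j$ and fixes the others.
Using it in $(i-2,j)$ brings the token from place~$\ell_{j+1}$ to~$c$.
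Using it in both $(i-2,1)$ and $(i-1,1)$ brings the token from place~$\ell_1$ to~$c$.

These changes are available.
The $C$-paths in question lie unchanged between $\sigma_{i-2}$ and~$\sigma_i$, as $r\geq 4$.
On the cycles of the~$X_j$, two distinct windows share at most a first or last edge, and states II and~V keep these edges.
On these cycles, Step~3 only put windows $(0,j)$ in state~II and deleted leaf edges outside the $X$-paths.
Finally, state~V preserves the Hamilton cycle, and its effect on the $X$-path lies outside $Q\cup R$.

Consequently, for $i\geq 4$ we can make $S_i$ a switch for the token in place~$m$ and any other token, without affecting the earlier switches.
Choose a pair for~$S_0$, and for~$S_2$ choose one of its two pairs that differs from it.
For $i=4,6,\ldots,2n-4$, the pairs chosen so far form a forest with at most $n-2$ edges.
Choose the pair of~$S_i$ so that it joins two components.
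The $n-1$ pairs then form a spanning tree on the tokens, so $R$ is a router.

\subsection{The router for $n=6$}

There are six plane trees: the star, the broom, $X_2$, $D$, $E$ and the path.
The rotation groups of $D$ and the path have order two, and those of $X_2$ and~$E$ are trivial.
We join the five cycles left after Section~\ref{sec:track} as follows.
\begin{itemize}[leftmargin=8mm]
\item Put $W_0$ in state~IV.
\item Take the window shared by~$E$ and the path that lies between $W_2$ and~$W_3$ on the cycle of~$E$, and put it in state~III.
\item Apply the slide~$\sigma_2$.
\item Put the cherry window $(3,2)$ in state~IV.
\end{itemize}
This gives a Hamilton cycle containing~$Q$.
Every cycle involved has at least five and a half rounds, so the five switches provided by Lemma~\ref{lem:switch} are disjoint and unaffected by the other changes.

Start at $\Ci$ in~$W_{-1}$, with $D$ named $w(u,v,c(y,z))$, and follow the cycle into this window.
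\begin{enumerate}[leftmargin=9mm]
\item We pass a switch for $\{u,w\}$ and continue backward along~$E$, now named $u(v(w),c(y,z))$.
\item At $\Co(yzc)$ we enter a switch for $\{y,c\}$. We leave it on the path with tokens $y,z,c,u,v,w$.
\item The window in state~III comes nine half-rounds after the window just left. We therefore enter it from the other end of the path, at $\Xin(wvu)$, and leave at $\Ci(uwv)$. We continue backward along~$E$, now named $c(z(y),v(u,w))$.
\item At $\Xo(yzc)$ in~$W_1$ we enter a switch for $\{y,z\}$, after which $D$ is named $c(z,y,v(u,w))$. The slide~$\sigma_2$ leads to the broom $v(c(y),u,w,z)$.
\item At $\Ci(wzv)$ in the cherry window $(2,2)$ we enter a switch for $\{w,v\}$. We run backward along~$X_2$ to $\Xo(vzw)$ in the cherry window $(4,2)$ and pass a switch for $\{v,z\}$.
\end{enumerate}
The five pairs form the path $u,w,v,z,y,c$.
So the subpath just traversed is a router, and it is disjoint from~$Q$.

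\subsection{The case $n=5$}

We write subsets of~$\mathbb{Z}_9$ as strings of digits. Let $v_0,\ldots,v_{23}$ be
\[
\begin{array}{llllllll}
01345,&0134,&01234,&0123,&01235,&0135,&01356,&0156,\\
01256,&0126,&01246,&0146,&01346,&0136,&01236,&1236,\\
12356,&1235,&12358,&1258,&12458,&1248,&12348,&1238,
\end{array}
\]
and let $s_0,\ldots,s_3$ be $01357,\ 0357,\ 03578,\ 3578$.
Extend both sequences by $v_{i+24}:=v_i-2$ and $s_{i+4}:=s_i-2$.
The 28 listed sets have different cyclic sequences of gaps, so their translates are all 252 vertices of~$M$.
The two sequences thus form a cycle factor with cycles of lengths 216 and~36.

Replace the edges $s_0s_1$, $v_5v_6$, $v_{-30}v_{-29}$ by $s_0v_5$, $v_6v_{-29}$, $v_{-30}s_1$, where $v_{-30}=03567$ and $v_{-29}=0356$.
This gives the Hamilton cycle
\[
\ldots,v_{-31},v_{-30},\ s_1,s_2,\ldots,s_{36},\ v_5,v_4,\ldots,v_{-29},\ v_6,v_7,\ldots
\]

\medskip\noindent\textbf{The router.}
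Let $S:=v_0\cdots v_{13}$, and place tokens $a,b,c,d,e$ at the positions $0,1,3,4,5$.
Along~$S$, the positions $2,\ldots,6$ read
\[
\begin{array}{lllllll}
\bl cde\bl,&\bl cd\bl\bl,&ecd\bl\bl,&ec\bl\bl\bl,&ec\bl d\bl,&\bl c\bl d\bl,&\bl c\bl de,\\
\bl\bl\bl de,&c\bl\bl de,&c\bl\bl\bl e,&c\bl d\bl e,&\bl\bl d\bl e,&\bl cd\bl e,&\bl c\bl\bl e.
\end{array}
\]
Let $S'$ be the image of~$S$ under exchanging the positions 4 and~5.
It has the same vertices and ends as~$S$.
Its placements arise from this list by exchanging both the positions $4,5$ and the names $d,e$.
Comparing them shows that $S$ is a switch for $\{d,e\}$.

At~$v_{24}$ the tokens $a,b,c,d,e$ occupy the positions $3,1,7,2,8$.
After translating back by~$2$, one period therefore fixes position~4 and moves the other tokens along $0\to5\to1\to3\to0$.
So four consecutive translates of~$S$ pair one token with each of the other four.
Hence $v_{24}\cdots v_{109}$ is a router.

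\medskip\noindent\textbf{The track.}
From left to right, the sites are
\[
e^*:=s_3s_4,\quad s_8s_9,\ s_{12}s_{13},\ \ldots,\ s_{32}s_{33},\quad v_{-18}v_{-19},\quad v_{-26}v_{-27}.
\]
Here $v_{-18}=23578$, $v_{-19}=2357$, $v_{-26}=35678$ and $v_{-27}=3568$.
The links are the remaining edges of
\begin{align*}
K_1&:=(s_3,s_4,s_9,s_8,v_{-27},v_{-26}),\\
K_2&:=(s_3,s_4,s_9,s_8,s_{13},s_{12},\ldots,s_{33},s_{32},v_{-19},v_{-18}).
\end{align*}
Condition~(T1) is immediate.

The cycle~$K_1$ changes the positions $1,7,6,1,7,6$, and so exchanges the tokens in the hand and at~7.
The cycle~$K_2$ changes the positions
\[
1,7,6,5,4,3,2,1,0,8,7,6,5,4,3,0,8,2,
\]
and so moves the tokens along $\text{hand}\to8\to7\to5\to3\to\text{hand}$.
A transposition and a 5-cycle generate the symmetric group on five elements, which gives~(T2).

Finally, the vertices $s_{13},s_{17},s_{21},s_{25},s_{29}$ are $1368,1468,2468,0246,0247$.
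Their distances from $s_8=13568$ are $1,3,5,7,9$, which gives~(T3).
This completes the proof of Lemma~\ref{lem:H}.\qed

\section{Proof of Theorem~\ref{thm:P}}\label{sec:P}

By Theorem~\ref{thm:0} and Theorem~\ref{thm:known}~(ii) and~(iii), it remains to treat $G(\alpha,\alpha,1)$ for $\alpha\geq 5$.
We return to strings over $\{1,2,3\}$.

As in~\cite{Tch,GMM}, we fix a position $i>1$ and let $B_c$ be the subgraph induced by the strings with symbol~$c$ at position~$i$.
Then $B_3\simeq G(\alpha,\alpha)$ and $B_1\simeq B_2\simeq G(\alpha,\alpha-1,1)$.
The blank is the symbol~2 in~$B_1$ and the symbol~1 in~$B_2$.
Call the first symbol of a vertex its \emph{head}.
By Lemma~\ref{lem:lace}~(i), each block has a Hamilton path between any vertex with blank head and any vertex with another head, and these two kinds of vertices alternate along it.
A vertex $z\in B_c$ with head $d\neq c$ has a neighbour $z^*\in B_d$ with head~$c$.

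Any two vertices $p,q\in B_2$ with heads 1 and~3 are joined by a path with interior $B_1\cup B_3$, which we call a \emph{bridge}.
Indeed, traverse~$B_1$ from $p^*$ to a vertex~$z$ with head~3, and then traverse~$B_3$ from $z^*$ to~$q^*$.

Let $x\neq y$ be given.
By exchanging $x$ with~$y$, or the symbol 1 with~2, we may assume that their heads are $(1,1)$, $(1,2)$, $(1,3)$ or $(3,3)$.
A \emph{common~2} is a position $i>1$ with $x_i=y_i=2$.

\medskip\noindent\textbf{Case 1: Heads $(1,2)$ or $(1,3)$, with a common 2 at~$i$.}
Take an alternating Hamilton path of~$B_2$ from $x$ to~$y$.
It has an edge between heads 1 and~3. Replace this edge by a bridge.

\medskip\noindent\textbf{Case 2: Heads $(1,2)$, with no common 2.}
As $y$ has only one~3, there is $i>1$ with $(x_i,y_i)=(2,1)$.
Traverse~$B_2$ from~$x$ to a vertex~$p$ with head~3.
Then traverse~$B_3$ from~$p^*$ to a vertex~$q$ with head~1, and $B_1$ from $q^*$ to~$y$.
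This route also appears in~\cite{GMM}.

\medskip\noindent\textbf{Case 3: Heads $(3,3)$, or heads $(1,3)$ with no common 2.}
There is $i>1$ with $(x_i,y_i)=(1,2)$.
Let $Y$ be the set of positions of the symbol~1 in~$y$.
For $j\in Y$, let $y^j$ arise from~$y$ by the star transposition at~$j$.
The block~$B_2$ has an alternating Hamilton cycle, and permutations of~$Y$ fix~$y$.
So for any distinct $j,j'\in Y$, the graph $B_2-y$ has a Hamilton path from $y^j$ to~$y^{j'}$.

The vertices $(y^j)^*$ are distinct upper vertices of~$B_1$ with support~$Y$, and $x$ is a lower vertex of~$B_1$.
Take $j$ from Lemma~\ref{lem:lace}~(ii), and any $j'\in Y\setminus\{j\}$.
Let $w$ arise from $(y^j)^*$ by picking up the symbol~3 at~$j$.
The lemma gives a Hamilton path of~$B_1$ from $x$ to~$w$ that uses one added edge, between $(y^j)^*$ and $(y^{j'})^*$.
Replace this edge by the path through $B_2-y$.
From~$w$, continue through~$B_3$ from $w^*$ to~$y^*$, and end at~$y$.

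\medskip\noindent\textbf{Case 4: Heads $(1,1)$, with a common 2 at~$i$.}
Choose $t\in B_2$ with head~3 at distance at least three from~$y$.
Take an alternating Hamilton path of~$B_2$ from $x$ to~$t$, let $z$ be the predecessor of~$y$, and delete the edge~$zy$.
The head of~$z$ is 2 or~3.
Exchanging a 2 with the~3 gives a neighbour $z'\in B_2$ of~$z$, whose head is also 2 or~3. By the choice of~$t$, we have $z'\neq t$.

Add the edge~$zz'$.
If $z'$ lies between $x$ and~$z$, delete the edge to its successor. Otherwise delete the edge to its predecessor.
Now $B_2$ is covered by two disjoint paths starting at $x$ and~$y$, one of which may be trivial.
Their other ends have heads 1 and~3. Join these ends by a bridge.

\medskip\noindent\textbf{Case 5: Heads $(1,1)$, with no common 2.}
The 2s of $x$ and~$y$ occupy complementary sets among the $2\alpha$ positions after the first.
So there is $i$ with $(x_i,y_i)=(3,2)$.
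Choose distinct $t,w\in B_2$ with head~3.
Take alternating Hamilton paths
\[
x,\ldots,t^*,q,\ldots,w^*\ \text{ of }B_3
\qquad\text{and}\qquad
y,\ldots,w,p,\ldots,t\ \text{ of }B_2 .
\]
Both $p$ and~$q$ have head~1, so $p^*,q^*\in B_1$ have heads 2 and~3.
Inserting a Hamilton path of~$B_1$ between them gives the Hamilton path
\[
x,\ldots,t^*,\ t,\ldots,p,\ p^*,\ldots,q^*,\ q,\ldots,w^*,\ w,\ldots,y .
\]
This completes the proof of Theorem~\ref{thm:P}.\qed

\section{Open questions}\label{sec:open}

The following questions from~\cite{GMM} are not answered here.
\begin{itemize}[leftmargin=8mm]
\item Let $\Delta(\ba)=0$, $k\geq 3$ and $\ba\neq(2,1,1)$. Are any two distinct vertices with first symbol~1 the ends of a Hamilton path?
\item Can the Gray codes be generated in time polynomial in the length of the strings, per string? The choices in Lemma~\ref{lem:router} depend on the global cycle structure.
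\item Can the Gray codes be chosen with cyclic symmetry, as they can for $k=2$ by~\cite{MMM}?
\end{itemize}

\end{document}
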